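\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{proposition}[thm]{PROPOSITION}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ee}{{\rm e}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\Nc}{N_{\rm c}}
\newcommand{\nc}{n_{\rm c}}

\begin{document}
\title{\bf Atoms in strong magnetic fields:\\ The high field limit\\ of the maximal ionization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Nc(B,Z)$ be the largest number of electrons that a nucleus of charge $Z$ can bind in a homogeneous magnetic field $B$. We show that, for every $Z>0$, this number is independent of $B$ once $B$ is large enough. It then equals the largest number $\nc(Z)$ of bosons bound in the one-dimensional model with delta interactions. We prove that $\nc(Z)$ is finite and that $\nc(Z)=2Z+O(Z^{2/3})$ as $Z\to\infty$. Thus $\Nc(B,Z)$ is bounded in $B$, and a heavy atom binds asymptotically $2Z$ electrons in the high field limit. This answers a question of Baumgartner, Solovej and Yngvason.
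\end{abstract}

\section{Introduction}

A strong magnetic field helps a nucleus to hold extra electrons. The question studied here is how many it can hold when the field becomes arbitrarily strong. The Hamiltonian for $N$ electrons, a nucleus of charge $Z>0$ and the field ${\bf B}=(0,0,B)$ is
\begin{equation}
H_{B,Z,N}=\sum_{i=1}^N\Big([({\rm i}\nabla_i+{\bf A}(x_i))\cdot\boldsymbol\sigma_i]^2-\frac Z{|x_i|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|}
\end{equation}
on $\bigwedge^NL^2(\R^3;\C^2)$, with ${\bf A}(x)=\frac12{\bf B}\times x$. The bottom of its spectrum, $E(B,Z,N)$, is nonincreasing in $N$, and it is an eigenvalue if it is less than $E(B,Z,N-1)$; see \cite{AHS,S}. The {\it maximal ionization} $\Nc(B,Z)$ is the largest $N$ for which $E(B,Z,N)$ is an eigenvalue.

For $B=0$ one has Lieb's bound $\Nc<2Z+1$ \cite{L}, and a proof of $\Nc\le Z+{\rm const.}$ has recently been given in \cite{O}. For $B>0$ the singly charged negative ion always exists \cite{AHS}, and Lieb, Solovej and Yngvason \cite{LSY} showed that $\liminf\Nc/Z\ge2$ if $Z\to\infty$ and $B/Z^3\to\infty$. The upper bounds in the literature \cite{BR,S,N} all diverge as $B\to\infty$. We shall use that of Seiringer \cite[Theorem 2]{S}: for all $B$ and $Z$,
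\begin{equation}\label{seir}
\Nc<2Z+1+C_1Z^{1/3}+C_2Z\min\{(B/Z^3)^{2/5},\,1+|\ln(B/Z^3)|^2\}.
\end{equation}

Baumgartner, Solovej and Yngvason \cite[Theorem 1.1]{BSY} proved that
\begin{equation}\label{bsy}
\lim_{B\to\infty}E(B,Z,N)/(\ln B)^2=e(N)
\end{equation}
for fixed $Z$ and $N$, where $e(N)=e(Z,N)$ is the bottom of the spectrum of
\begin{equation}\label{dh}
h_N=\sum_{i=1}^N\big(p_i^2-Z\delta(z_i)\big)+\sum_{i<j}\delta(z_i-z_j)
\end{equation}
on $L^2(\R^N)$. They solved a symmetrized version of (\ref{dh}), found that it binds about $2Z$ particles, and asked whether the atom does the same as $B\to\infty$.

There are two obstacles. First, no bound has been available for
$$\nc(Z)=\sup\{N:\ e(N)<e(N-1)\}$$
at general $Z$, as pointed out in \cite{BD}. (See \cite{Ro,CDR} for $N=2$, and \cite{Br} for mean field and numerical results.) Second, (\ref{bsy}) does not detect electrons with binding energy $o((\ln B)^2)$. Our results remove both obstacles.

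\begin{thm}[High field limit of the maximal ionization]\label{T1}
For every $Z>0$ there is a $B_0$ such that
$$\Nc(B,Z)=\nc(Z)\qquad\text{for all }B\ge B_0 .$$
For such $B$ one has $E(B,Z,N)=E(B,Z,\nc)<E(B,Z,\nc-1)$ for all $N\ge\nc$.
\end{thm}

\begin{thm}[Maximal ionization of the delta-function model]\label{T2}
There is a universal constant $C$ such that for all $Z>0$
$$2Z-4Z^{2/3}\le\nc(Z)\le2Z+C(1+Z^{2/3}).$$
\end{thm}

Together with (\ref{seir}), the two theorems give
\begin{equation}
\sup_{B\ge0}\Nc(B,Z)<\infty\quad\text{for every }Z,\qquad\lim_{Z\to\infty}\ \lim_{B\to\infty}\frac{\Nc(B,Z)}Z=2 .
\end{equation}

We now outline the proofs. Lieb's method of removing one particle shows that a bound state of (\ref{dh}) of radius $R$ has at most $2Z+O(Z^{2/3}+\ln R)$ particles (Section 3). It does not exclude an infinite sequence of ever more weakly bound particles at geometrically growing distances. To exclude these, we split the ground state into parts that are even and odd in the position of the outermost particle. We then use the odd part to continue the even part beyond that particle (Section 4). This {\it unfolding} produces a state of $N-1$ particles and one free particle on a half line, whose energy is too high by Hardy's inequality. It works because of a sign property of the odd part, which comes from a representation of the ground state as a sum over matchings (Section 2). That representation is modeled on the loop representations of spin systems \cite{T,AN,U}.

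For Theorem \ref{T1} we study (\ref{dh}) in a large Neumann box (Section 5). A particle in excess of $\nc$ costs a power of the inverse box size, unless $h_{\nc+1}$ has a resonance at threshold. In the resonant case the long range of the Coulomb repulsion prevents binding. The transfer to the atom is made in Section 6, using the superharmonicity idea of \cite{LSY,BSY}.

We use the IMS localization formula, the HVZ theorem and Agmon's method \cite{A} freely. We write $Y=\max_i|z_i|$. The cutoff $\theta(v)$ is $0$ for $v\le1$, is $1$ for $v\ge2$, and is linear in between. We also put
$$\lambda_D(v)=\min\{1,\ln(1+v)/\ln(1+D)\}.$$
If $J$ is an interval of length at least one and $u\in H^1(J^2)$ is extended by zero, the trace inequalities give
\begin{equation}\label{hold}
\Big|\int|u(z+v,z)|^2dz-\int|u(z,z)|^2dz\Big|\le C|v|^{1/2}\|u\|_{H^1}^2,\qquad|v|\le1 .
\end{equation}

\section{Matchings}

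Write $z_i=\sigma_it_i$ with $\sigma_i=\pm1$ and $t_i\ge0$. A {\it matching} $M$ is a family, possibly empty, of disjoint pairs from $\{1,\dots,N\}$. Put
$$\mu_M(\sigma)=\prod_{\{i,j\}\in M}(1-\sigma_i\sigma_j),\qquad
\cC=\Big\{\sum_Mw_M(t)\mu_M(\sigma):\ 0\le w_M\in L^2(\R_+^N)\Big\}.$$
The cone $\cC$ is closed, because the average of an element over the signs is $\sum_Mw_M$. The functions $\omega_X={\rm i}^{|X|}\prod_{j\in X}\sigma_j$ form an orthogonal basis for functions of the signs, and $\mu_M$ is the sum of the $\omega_X$ over all unions $X$ of pairs of $M$. So elements of $\cC$ have nonnegative coefficients in this basis.

Let $P_i$ be the average over $\sigma_i$. Let $T_{ij}$ be the orthogonal projection, in the variables $\sigma_i,\sigma_j$, onto $1-\sigma_i\sigma_j=\omega_\emptyset+\omega_{\{i,j\}}$. Both operators preserve $\cC$. Indeed, $P_i$ deletes the pair containing $i$. If $\{i,j\}\in M$, then $T_{ij}\mu_M=\mu_M$. Otherwise $T_{ij}\mu_M=\frac12\mu_{M'}$, where $M'$ pairs $i$ with $j$ and pairs their former partners if both had one. Define
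\begin{equation}\label{hhat}
\widehat h=\sum_i\big(p_i^2-Z\delta(z_i)\big)+\sum_{i<j}\delta(t_i-t_j)(1-T_{ij}).
\end{equation}
A permutation symmetric function is symmetric in $\sigma_i,\sigma_j$ at $t_i=t_j$, and there $1-T_{ij}$ acts on it as the indicator of $\sigma_i=\sigma_j$. Hence $\widehat h=h_N$ on symmetric functions.

\begin{lm}[The ground state is a sum over matchings]\label{cone}
Let $h'$ be obtained from (\ref{hhat}) by replacing some of the $T_{ij}$ by zero. Then $\ee^{-\tau\widehat h}$ and $\ee^{-\tau\widehat h}-\ee^{-\tau h'}$ preserve $\cC$. If $e(N)<e(N-1)$, the positive ground state of $h_N$ belongs to $\cC$.
\end{lm}

\begin{proof}
The heat kernel of $p_i^2-Z\delta(z_i)$ is $k^{\rm D}+(k^{\rm R}-k^{\rm D})P_i$, where $k^{\rm R}\ge k^{\rm D}\ge0$ are the Robin and Dirichlet kernels on the half line. It therefore preserves $\cC$. Replace $\delta(t_i-t_j)$ by a bounded nonnegative approximation. The first two claims then follow from the Trotter formula and the Dyson expansion in the terms containing $T_{ij}$. By (\ref{hold}) the approximations converge in the norm resolvent sense. Finally, the ground state is a positive multiple of $\lim_{\tau\to\infty}\ee^{-\tau(\widehat h-e(N))}\prod_i\ee^{-t_i}$.
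\end{proof}

The next lemma is needed only in Section 5. Its proof adapts a Perron--Frobenius argument for spin chains \cite{AL}.

\begin{lm}[Convexity]\label{conv}
Let $\varepsilon(k)$ be the ground state energy of $h_k+\sum_iU(z_i)$ on $(-r,r)^k$ with Neumann conditions, where $U$ is bounded and $\varepsilon(0)=0$. Then $\varepsilon(k+1)+\varepsilon(k-1)\ge2\varepsilon(k)$.
\end{lm}

\begin{proof}
Take $2k$ bosons in $(-r,r)$ with the same one-body operator, an additional label $\sigma_i=\pm1$, and the interaction $\delta(z_i-z_j)(1-T_{ij})$. Only equal labels interact, so the lowest energy in the sector $\sum\sigma_i=2l$ is $\varepsilon(k+l)+\varepsilon(k-l)$.

Choose an overall ground state that is even under $\sigma\to-\sigma$, and expand it in the $\omega_X$ with $|X|$ even. The matrix of $T_{ij}$ in this basis is nonnegative. Taking absolute values of the coefficients therefore gives another ground state. At the points $z$ where it does not vanish, it has a positive scalar product with the sum of $\mu_M$ over all perfect matchings. That sum is supported in $\sum\sigma_i=0$. So the sector $l=0$ contains a ground state.
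\end{proof}

\section{The size of a highly charged ion}

In this section and the next, all constants $c,C$ are universal. Let $q$ be the quadratic form of $h_N-e(N)$, and let $q_j$ be that of $p_j^2+\sum_{i\ne j}\delta(z_i-z_j)$. Since $h_{N-1}\ge e(N)$,
\begin{equation}\label{remove}
q(u)\ge q_j(u)\qquad\text{if $u$ vanishes at }z_j=0 .
\end{equation}

\begin{lm}[Local repulsion]\label{local}
Let $d_j=\min_{i\ne j}|z_i-z_j|$. Then $q_j(u)\ge c\int|u|^2(1+d_j)^{-2}$. Moreover, for every $\Gamma>0$ one can declare some particles of each configuration exceptional, at most $C_\Gamma(1+2^{-k})$ of them in each shell $2^k\le|z|<2^{k+1}$, $k\in\mathbb Z$, so that
$$q_j(u)\ge\Gamma\int_{\{j\text{ not exceptional}\}}|u|^2z_j^{-2}.$$
\end{lm}

\begin{proof}
Fix all variables but $z_j$. The first bound follows from
$$\int_0^\ell|u|^2(1+z)^{-2}dz\le4\int_0^\ell|u'|^2dz+2|u(0)|^2 .$$
If an interval $J$ of length $\ell$ contains $l$ of the points $z_i$, then
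\begin{equation}\label{interval}
\int_J|u'|^2+\sum_{z_i\in J}|u(z_i)|^2\ge c\min\{l/\ell,\ell^{-2}\}\int_J|u|^2 .
\end{equation}
Divide each shell into $C_\Gamma$ intervals of equal length $\ell$. Call a particle exceptional if its interval contains fewer than $2+1/\ell$ particles.
\end{proof}

We also need energy bounds. The comparison model of \cite[Section 6.1]{BSY} gives
\begin{equation}\label{up}
e(N)\le-\sum_{k\ge0}(Z/2-k/4)_+^2\le-Z^3/6\qquad\text{for }N\ge2Z .
\end{equation}
For a lower bound on symmetric functions, cut the line at the origin and give each half the attraction $Z/2$. On one half order the particles, $0<z_1<z_2<\cdots$. Each face $z_k=z_{k+1}$ of this region carries the repulsion $1/2$. As in the solvable half line model \cite{G,BSY}, put $\kappa_k=\frac12(Z-k+1)_+$ and expand $\sum_k\|(\partial_k+\kappa_k)u\|^2\ge0$. Since $\kappa_1=Z/2$ and $\kappa_k-\kappa_{k+1}\le1/2$, the energy of $l$ particles on this half is at least
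\begin{equation}\label{low}
-\sum_{k\le l}\kappa_k^2\ge-Z^3/12-Z^2/4 .
\end{equation}
This uses neither the kinetic energy nor the mutual repulsion of the particles of rank $k\ge Z+1$.

If $N\le2Z-2j$ with $j>0$, one of the halves has $l\le Z-j$. Then $e(N)\ge-Z^3/6-Z^2/2+j^3/12$. Comparison with (\ref{up}) for $j=2Z^{2/3}$ proves the lower bound in Theorem \ref{T2}.

For the upper bound we assume, until the end of Section 4, that
\begin{equation}\label{hyp}
e(N)<e(N-1),\qquad N\ge2Z+C_0AN^{2/3}.
\end{equation}
The constant $C_0$ is fixed in the next proof. We shall reach a contradiction if $A$ is a large universal constant. Let $\Psi$ be the positive ground state, which is symmetric and even, and put
$$R=\exp(AN^{2/3}),\qquad I=\int\frac{\Psi^2}{(R+Y)^2}.$$

\begin{lm}[The outermost particle is far away]\label{far}
$\int_{Y\le2R}\Psi^2\le CRI$.
\end{lm}

\begin{proof}
We claim that $q\ge8\varrho^{-2}$ on functions supported in $Y\le2\varrho$, for $1\le\varrho\le R^2$. Otherwise the normalized Dirichlet ground state $u$ of this cube has $q(u)<8\varrho^{-2}$. We count its particles, with $a=N^{-2/3}$.

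If $(0,a)$ contains $l$ particles of rank at least $Z+1$, then by (\ref{interval}) we may add $ca^{-2}(l-2-1/a)$ to (\ref{low}). By (\ref{up}), the expected number of particles in $(-a,a)$ is thus at most $2Z+CN^{2/3}$.

Next let $\phi_j=z_j^2/(a+|z_j|)$ and $m_j=\phi_j^2/z_j^2$. The equation for $u$ and (\ref{remove}) give $q_j(\phi_ju)\le C\int m_ju^2$. Sum over $j$ and use Lemma \ref{local} with a large $\Gamma$. This gives
$$\int u^2\sum_jm_j\le C\sum_{2^k\le2\varrho}(1+2^{-k})\min\{1,4^k/a^2\}\le C(a^{-1}+\ln2\varrho).$$
Since $m_j\ge1/4$ for $|z_j|\ge a$, we get $N\le2Z+CAN^{2/3}$. Taking $C_0>C$ proves the claim.

Apply the claim to $(1-\theta(Y/\varrho))\Psi$. It gives $8\int_{Y\le\varrho}\Psi^2\le\int_{Y\le2\varrho}\Psi^2$. By iteration, $\int_{Y\le2R}\Psi^2\le CR^{-3}\int_{Y\le R^2}\Psi^2\le CRI$.
\end{proof}

\begin{lm}[The outer shell]\label{shell}
$$\sum_j\int_{Y\ge R/8,\ |z_j|\ge Y/8}\Big(\frac{\Psi^2}{Y^2}+\frac{\Psi^2}{(1+d_j)^2}+|\partial_j\Psi|^2\Big)\le CI .$$
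\end{lm}

\begin{proof}
Let $\phi=\theta(16Y/R)$, $\phi_j=\phi z_j^2/Y^2$ and $I_0=\int\phi^2\Psi^2\sum_jz_j^2/Y^4$. By (\ref{remove}),
$$\sum_jq_j(\phi_j\Psi)\le\sum_j\int|\nabla\phi_j|^2\Psi^2\le CI_0+CI .$$
Here the terms with $\nabla\phi$ contribute at most $CNI/R\le CI$, by Lemma \ref{far}. The sum of $z_j^2$ over the exceptional particles is at most $C_\Gamma Y^2$. By Lemma \ref{local}, the left side is therefore at least $\Gamma I_0-C_\Gamma I$. For large $\Gamma$ it follows that $I_0$ and $\sum_jq_j(\phi_j\Psi)$ are at most $CI$. The first part of Lemma \ref{local} completes the proof.
\end{proof}

\section{Unfolding}

Let $n=N-1$ and $x=(z_1,\dots,z_n)$, and put $\Psi_\pm(x,t)=\Psi(x,\pm t)$ for $t>0$. Let $s=\max_{i\le n}z_i$, and let $\Delta$ be the distance between the two largest of $z_1,\dots,z_n$. For functions of $(x,t)$ define
\begin{equation}\label{Q}
Q(u)=\|\partial_tu\|^2+\langle u,(h_n-e(N))u\rangle\ge\|\partial_tu\|^2 .
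\end{equation}
When $q$ is applied to such a function we take $z_N=-t$.

\subsection{The odd part}

Put $g=(\Psi_--\Psi_+)_+$. In the region $s<t$, with $z_N=-t$, we have $(h_N-e(N))\Psi_-=0$ and $(h_N-e(N))\Psi_+=\sum_i\delta(z_i+t)\Psi_+\ge0$. Testing the difference with $\phi^2g$ gives
\begin{equation}\label{sub}
q(\phi g)\le\int|\nabla\phi|^2g^2
\end{equation}
for bounded Lipschitz functions $\phi$ supported in $\{s<t,\ t>0\}$.

Choose $0\le\Theta\le1$, symmetric in $x$ and with $|\nabla\Theta|\le C/t$, equal to one on $\{t\ge R,\ -t\le z_i\le t/2\}$ and supported in $\{t\ge R/2,\ -2t\le z_i\le3t/4\}$. By Lemma \ref{shell} and the symmetry of $\Psi$,
\begin{equation}\label{Theta}
\int|\nabla\Theta|^2g^2\le CI/N .
\end{equation}
Put $G=\Theta g$. We shall show that $G$ is small when $s$ is small.

\begin{lm}[Hardy inequality for the odd part]\label{hardy}
There are universal constants $b\ge1$ and $\gamma>0$ such that for all $S\ge2b$
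$$\int_{s\ge S}G^2\big(s^{-2}+(1+\Delta)^{-2}\big)\le C(I+NS^{-2\gamma}\nu),\qquad\nu:=\int_{s\le2b}G^2 .$$
\end{lm}

\begin{proof}
Let $0<\gamma\le1$, $\phi=\theta(s/b)\min\{1,s_+/S\}^\gamma$ and $\mathcal E=I+NS^{-2\gamma}\nu$. Put $I_1=\int\phi^2G^2s^{-2}$ and $I_2=\int\phi^2G^2(1+\Delta)^{-2}$. Note that $|\phi'|\le\gamma\phi/s$ for $s>2b$.

Repeat the proof of Lemma \ref{shell} with $\phi_j=\phi\,(z_j)_+^2/s^2$, $j\le n$, using (\ref{sub}) for $\phi_j\Theta$. The terms with $\nabla\Theta$ and the region $s\le2b$ contribute at most $C_b\mathcal E$, by (\ref{Theta}). We get $\sum_jq_j(\phi_jG)\le CI_1+C_b\mathcal E$. Where $z_j=s$ we have $\phi_j=\phi$ and $d_j\le\Delta$. Hence
$$I_2\le CI_1+C_b\mathcal E,$$
with $C$ independent of $b$ and $\gamma$.

The function $u=\lambda_{\sqrt b}(\Delta)\phi G$ vanishes at $\Delta=0$. It therefore splits into $n$ functions in $H^1$, according to which particle is at $s$. By (\ref{remove}) and Hardy's inequality, $q(u)\ge\frac14\int u^2s^{-2}$. By (\ref{sub}),
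$$q(u)\le C\gamma^2I_1+C(\ln b)^{-2}I_2+C_b\mathcal E .$$
The part of $I_1$ with $\Delta\le\sqrt b$ is at most $4I_2/b$. For $b$ large and $\gamma$ small these bounds give $I_1+I_2\le C_b\mathcal E$.
\end{proof}

To estimate $\nu$ we use Lemma \ref{cone}. Write $\Psi=\sum_Mw_M\mu_M$. By averaging, we may assume that the $w_M$ are covariant under permutations. Then
\begin{equation}\label{sign}
\Psi_--\Psi_+=2\sum_{j\le n}\sigma_jV_j,\qquad V_j=\sum_{M\ni\{j,N\}}w_M\,\mu_{M\setminus\{\{j,N\}\}}\ge0 .
\end{equation}
Thus $g=0$ for $s<0$. For small positive $s$, only matchings that pair particle $N$ with a particle near the nucleus contribute to $g$. Such a pair is dissolved when that particle hits the nucleus, and we can bound the rate at which this happens.

\begin{lm}[The odd part near the nucleus]\label{flux}
$\nu\le\exp(CN^{2/3})I$.
\end{lm}

\begin{proof}
The letter $K$ stands for factors $\exp(CN^{2/3})$. Let $x'=(z_2,\dots,z_n)$ and $\cO=\{t>R/4,\ |z_i|<4t\text{ for }i\le n\}$, and let $\cO'$ be the projection of $\cO$ to the variables $(x',t)$. For $\Phi\in\cC$ define the following functions of $(t_1,x',t)$:
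\begin{align*}
\Phi^{\rm ee}&=P_1P_N\Phi,&\Phi^{\rm oo}&=-P_1P_N\sigma_1\sigma_N\Phi,\\
\Phi^{\rm oe}&=-P_1P_N\sigma_1\Phi,&\Phi^{\rm eo}&=-P_1P_N\sigma_N\Phi .
\end{align*}
The expansion in the $\omega_X$ shows that for $\Phi,\widetilde\Phi\in\cC$
\begin{equation}\label{pair}
\sum_{\sigma_2,\dots,\sigma_n}\Phi^{\rm ee}\widetilde\Phi^{\rm oo}\ge0,\qquad\sum_{\sigma_2,\dots,\sigma_n}\Phi^{\rm eo}\widetilde\Phi^{\rm oe}\ge0,
\end{equation}
also if the two factors are taken at different values of $t_1$. Put $U=\Psi^{\rm ee}|_{t_1=0}$.

\medskip\noindent{\it Step 1: The current at the nucleus.}
Let $\zeta=\theta(8t/R)(1-\theta(\max_{i\le n}|z_i|/4t))$, which is one on $\cO$. Let ${\bf j}=\Psi_+\nabla\Psi_--\Psi_-\nabla\Psi_+$. The equations for $\Psi_\pm$ read
$$Q(\Psi_\pm,\xi)+\int\sum_i\delta(z_i\mp t)\Psi_\pm\xi=0 .$$
They give $Q(\zeta\Psi_\pm)\le\int|\nabla\zeta|^2\Psi_\pm^2\le CI$. Lemma \ref{shell} gives $\int|\nabla\zeta\cdot{\bf j}|\le CI$. Take $\xi=\zeta^2\Psi_\mp$ and apply the Schwarz inequality to $Q(\zeta\Psi_+,\zeta\Psi_-)$. We obtain
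$$\int\zeta^2\sum_i\delta(z_i\mp t)\Psi_+\Psi_-\le CI .$$
Next take $\xi=\phi\Psi_\mp$ with $\phi=\zeta^2\max\{-1,\min\{1,z_1/\epsilon\}\}$, and subtract the two equations. This shows that $|\int\nabla\phi\cdot{\bf j}|\le CI$. Consequently, as $\epsilon\to0$,
$$CI\ge\frac1\epsilon\int_{|z_1|<\epsilon}\zeta^2j_1=\frac4\epsilon\int\zeta^2\big[U\Psi^{\rm oo}(\epsilon)+\Psi^{\rm eo}(0)\Psi^{\rm oe}(\epsilon)\big]dx'dt+o(1).$$
Here we replaced the undifferentiated factors by their values at $z_1=0$, with an error at most $C\int_{|z_1|<\epsilon}|\partial_1\Psi|^2$. Since $\zeta$ does not depend on the signs, (\ref{pair}) gives
\begin{equation}\label{cur}
\limsup_{\epsilon\to0}\epsilon^{-1}\langle\zeta^2U,\Psi^{\rm oo}(\epsilon)\rangle\le CI .
\end{equation}

\noindent{\it Step 2: A lower bound on the current.}
Let $V=V_1\,1(t_1\le4b)$, so that $\Psi-(1-\sigma_1\sigma_N)V\in\cC$. Apply Lemma \ref{cone} to $\Psi=\ee^{-\tau(\widehat h-e(N))}\Psi$, deleting all $T_{ij}$ that involve particle $1$ or $N$. By (\ref{pair}), we may then replace $\Psi^{\rm oo}$ in (\ref{cur}) by $\ee^{-\tau\mathcal H}V$, where
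$$\mathcal H=p_{t_1}^2+p_t^2+h_{N-2}-e(N)+\delta(t_1-t)+\sum_{i=2}^n\big(\delta(t_1-|z_i|)+\delta(t-|z_i|)\big)$$
has Dirichlet conditions at $t_1=0$ and $t=0$. We used here that $V$ is symmetric in $x'$.

Let $\cK_\tau=k_\tau^{\rm D}\otimes\ee^{-\tau(h_{N-2}-e(N))}$, acting in the variables $(t,x')$. For $\tau\le\tau_0:=N^{-2/3}$ we claim the inequality of kernels
\begin{equation}\label{jensen}
\ee^{-\tau\mathcal H}\ge K^{-1}k_\tau^{\rm D}\otimes\cK_\tau .
\end{equation}
In the Feynman--Kac formula, fix the paths of $z_2,\dots,z_n$ and the end points of the other two paths. These two are then three-dimensional Bessel bridges. Their densities at time $v$ are at most $C(v^{-1/2}+(\tau-v)^{-1/2})$. So each of the fewer than $2N$ displayed delta functions has expected time integral at most $C\sqrt\tau$. Jensen's inequality gives (\ref{jensen}).

Let $\varpi_\tau(t_1)=\lim_{\epsilon\to0}\epsilon^{-1}k_\tau^{\rm D}(\epsilon,t_1)$. This is the density of the time at which a path from $t_1$ first hits zero. By (\ref{cur}), (\ref{jensen}) and Fatou's lemma,
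\begin{equation}\label{hit}
J_\tau:=\Big\langle1_{\cO'}U,\ \cK_\tau\int\varpi_\tau(t_1)V(t_1)\,dt_1\Big\rangle\le KI,\qquad0<\tau\le\tau_0 .
\end{equation}
The same use of Jensen's inequality in $\Psi=\ee^{-\tau_0(h_N-e(N))/2}\Psi$, with a free bridge for particle $1$ and its attraction dropped, gives
\begin{equation}\label{harn}
\cK_{\tau_0/2}\int_0^{4b}\Psi_-\,dz_1\le KU .
\end{equation}

\noindent{\it Step 3: Conclusion.}
Let $u=(1-\theta(s/2b))G$. Then $\nu\le\|u\|^2$, and we may assume $\|u\|^2\ge I$. By (\ref{sub}), (\ref{Theta}) and Lemma \ref{hardy} with $S=2b$, we have $q(u)\le CN\|u\|^2$. Let $H_\cO$ be $h_N-e(N)$ on $\cO$, with $z_N=-t$ and Dirichlet conditions. By Jensen's inequality for its spectral measure, and by (\ref{sign}),
$$\ee^{-CN\tau_0}\|u\|^2\le\langle u,\ee^{-\tau_0H_\cO}u\rangle\le2n\langle u,\ee^{-\tau_0H_\cO}1_\cO1(z_1>0)V\rangle .$$
Write the last scalar product as an integral over paths starting from $V$. Drop the repulsions of particles $1$ and $N$ up to the first time $\tau$ at which $z_1=0$.

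At $z_1=0$ we have $\ee^{-(\tau_0-\tau)H_\cO}u\le1_{\cO'}\Psi_-\le2\cdot1_{\cO'}U$, because $u\le\Psi_-$. The paths with $\tau\le\tau_0$ therefore contribute at most $2\int_0^{\tau_0}J_\tau d\tau$. The other paths contribute at most
$$\int_0^{4b}\!\!\int_0^{4b}k_{\tau_0}^{\rm D}(z_1,t_1)\big\langle\Psi_-(z_1),\cK_{\tau_0/2}1_{\cO'}\cK_{\tau_0/2}V(t_1)\big\rangle dz_1dt_1\le KJ_{\tau_0/2}.$$
Here we used (\ref{harn}) and $k_{\tau_0}^{\rm D}(z_1,t_1)\le Ct_1/\tau_0\le K\varpi_{\tau_0/2}(t_1)$. Now (\ref{hit}) proves the lemma.
\end{proof}

From now on $S=R^{1/4}$. For large $A$ the two lemmas give
\begin{equation}\label{odd}
\int_{s\ge S}G^2\big(s^{-2}+(1+\Delta)^{-2}\big)\le CI .
\end{equation}

\subsection{Proof of Theorem \ref{T2}}

We first remove close pairs from the outer shell. Let
$$d=\min_{i\ne j}\big(|z_i-z_j|+(Y/4-|z_i|)_+\big),\qquad\chi=\theta(Y/R)\lambda_S(d),\qquad\widetilde\Psi=\chi\Psi .$$
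If $Y\ge R$ and $d\le S$, then some $i$ has $|z_i|\ge Y/8$ and $d_i\le d$. So Lemmas \ref{far} and \ref{shell} give
\begin{equation}\label{cut}
q(\widetilde\Psi)=\int|\nabla\chi|^2\Psi^2\le\frac{CI}{(\ln R)^2},\qquad\int\frac{\widetilde\Psi^2}{Y^2}\ge\frac I2 .
\end{equation}

Let $\cD=\{(x,t):|z_i|<t\text{ for }i\le n\}$, and let $Q_\cD$ be the form (\ref{Q}) with all integrals restricted to $\cD$. On $\cD$ put
$$f=\widetilde\Psi_-+\widetilde\Psi_+,\qquad\widetilde g=(\widetilde\Psi_--\widetilde\Psi_+)_+ .$$
Under $x\to-x$ the function $f$ is even and $\widetilde\Psi_--\widetilde\Psi_+$ is odd. Splitting $\R^N$ according to the outermost particle, we find
\begin{equation}\label{split}
q(\widetilde\Psi)=N\big[Q_\cD(\widetilde\Psi_+)+Q_\cD(\widetilde\Psi_-)\big]=\tfrac N2\big[Q_\cD(f)+2Q_\cD(\widetilde g)\big].
\end{equation}
On the faces $z_i=t$ we have $\widetilde\Psi_+=0$, so $\widetilde g=f$. On the faces $z_i=-t$ we have $\widetilde g=0$.

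Next we cut off $\widetilde g$. Let
$$\beta_1=\lambda_S((s/S-1)_+)\lambda_S(\Delta),\quad\beta_2=\theta(6s/t-1),\quad\beta=1-(1-\beta_1)(1-\beta_2),$$
and $\widehat g=\sin(\pi\beta/2)\widetilde g$. Then $\widehat g=\widetilde g$ for $s\ge t/2$, and $\widehat g=0$ for $s\le S$. Also $\widehat g=0$ at $\Delta=0$, since there $\beta=0$ if $s\le t/3$, and $\chi=0$ otherwise.

For $t\ge R$ the gradient of $\beta$ is supported in $S\le s\le t/2$, and
$$|\nabla\beta|^2\le C(\ln R)^{-2}\big(s^{-2}+(1+\Delta)^{-2}\big).$$
For $s\le t/2$ we have $\chi(x,t)\ge\chi(x,-t)$, and hence $\widetilde g\le G$. The function $\cos(\pi\beta/2)\widetilde g$ vanishes on the boundary of $\cD$, so $Q_\cD$ is nonnegative on it. The IMS formula and (\ref{odd}) give
\begin{equation}\label{ghat}
Q_\cD(\widetilde g)\ge Q_\cD(\widehat g)-CI/(\ln R)^2 .
\end{equation}

We now unfold. Define $F(x,t)$ on $\R^n\times\R_+$ as follows. On $\cD$ let $F=f$. On
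$$\cD_i=\{z_i>t,\ -z_i<z_j<t\text{ for }j\ne i\}$$
let $F$ be $\widehat g$ with the arguments $z_i$ and $t$ interchanged. On the reflected sets let $F(x,t)=F(-x,t)$. Elsewhere let $F=0$.

These sets are disjoint. The traces agree on the faces $z_i=\pm t$ of $\cD$, because $\widehat g=f$ at $s=t$. On the other faces of $\cD_i$ the trace is zero, because they correspond to $\Delta=0$, to $z_j=-t$ or to $s=0$ for $\widehat g$. So $F\in H^1$, and $F=0$ near $t=0$.

The interchange preserves the kinetic energy. Neither of the two interchanged variables meets the nucleus or another particle where $F\ne0$. Therefore $Q(F)=Q_\cD(f)+2Q_\cD(\widehat g)$. By (\ref{Q}) and Hardy's inequality,
$$\frac N2Q(F)\ge\frac N8\int_\cD\frac{f^2}{t^2}\ge\frac18\int\frac{\widetilde\Psi^2}{Y^2}.$$
Combining this with (\ref{cut})--(\ref{ghat}), we get
$$\frac I{16}\le\frac{CNI}{(\ln R)^2}\le\frac{CI}{A^2}.$$
For large $A$ this is false. So $e(N)<e(N-1)$ implies $N<2Z+CN^{2/3}$, which gives the upper bound in Theorem \ref{T2}.\hfill$\Box$

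\section{The delta-function model in a box}

From now on $Z$ is fixed and constants may depend on it. Put $m=\nc(Z)$ and $e_*=e(m)$. Let $\psi$ be the normalized positive ground state of $h_m$, and $\rho$ its density. We have
\begin{equation}\label{neg}
m>Z .
\end{equation}
Otherwise the nonzero potential $\rho-Z\delta$ would have nonpositive integral. In one dimension it would then have a bound state, and $e(m+1)<e(m)$ would follow.

Let $h_{k,r}$ be $h_k$ on $(-r,r)^k$ with Neumann conditions and no symmetry restriction, and let $\varepsilon_r(k)$ be its lowest eigenvalue. We always take $r$ large. Since $e(m-1)>e_*$, IMS localization gives $\varepsilon_r(k)\ge e(k)-C_kr^{-2}$ and, for $k\le m+1$ and a large constant $D$,
\begin{equation}\label{miss}
h_{k,r}\ge e_*+c\quad\text{on functions with fewer than $m$ particles in }(-D,D).
\end{equation}
This also holds for $r=\infty$. By Agmon's method, $\psi$ and the lowest eigenfunctions of $h_{m,r}$ decay exponentially, uniformly in $r$. Hence $\varepsilon_r(m)=e_*+O(\ee^{-cr})$ and
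\begin{equation}\label{gap}
\langle u,(h_{m,r}-e_*)u\rangle\ge c\|u-a\psi\|_{H^1}^2-C\ee^{-cr}|a|^2,\qquad a=\langle\psi,u\rangle .
\end{equation}
We write $z^j$ for the variables other than $z_j$.

\begin{lm}[One extra particle]\label{one}
Either $\varepsilon_r(m+1)\ge e_*+cr^{-2}$ for large $r$, or we are in the following resonant case. There is a positive solution of $h_{m+1}\Phi=e_*\Phi$ with
\begin{equation}\label{res}
\Phi=\sum_{j=1}^{m+1}\psi(z^j)+\Phi',\qquad\ee^{cY}\Phi'\in H^1(\R^{m+1}).
\end{equation}
Moreover $\varepsilon_r(m+1)=e_*+O(\ee^{-cr})$, the second eigenvalue of $h_{m+1,r}$ is at least $e_*+cr^{-2}$, and its ground state $\Omega$ is the normalized restriction of $\Phi$, up to $O(\ee^{-cr})$ in $H^1$.
\end{lm}

\begin{proof}
{\it Compactness.} We first show that for a large constant $D$
\begin{equation}\label{coer}
\langle u,(h_{m+1,r}-e_*)u\rangle+C\int_{Y\le D}|u|^2\ge c\int\frac{|u|^2}{(1+Y)^2}.
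\end{equation}
Split the region $Y>D-1$ according to the index and the sign of the outermost particle. In each part apply (\ref{gap}), with $r$ replaced by $Y$, to the other particles. This defines $a(Y)$. By the trace inequality, $|a'|\le\|\partial_Yu\|+C\ee^{-cY}\|u\|_{H^1}$, with norms in the other variables. So each part contributes at least
$$\int_{D-1}^r\big(c|a'|^2+c\|u-a\psi\|^2-C\ee^{-cY}|a|^2\big)dY .$$
Hardy's inequality for $a$ now gives (\ref{coer}).

Suppose the first alternative fails. Then $\varepsilon_r(m+1)\le e_*+o(r^{-2})$ along a sequence. Normalize the ground states by $\|u/(1+Y)\|=1$, so that $\|u\|\le Cr$. By (\ref{coer}), a subsequence converges locally to a nonzero solution $\Phi\ge0$ with $\Phi/(1+Y)\in L^2$. It is symmetric and even. Dividing by $\exp(-\frac Z2\sum|z_i|+\frac14\sum_{i<j}|z_i-z_j|)$ turns the equation into one with bounded coefficients. Hence $\Phi>0$ and $|\nabla\ln\Phi|\le C$, and the same holds for $\psi$.

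If $u$ is any real solution with $u/(1+Y)\in L^2$, and $\zeta=1-\theta(Y/T)$, then
$$\int\Phi^2|\nabla(\zeta u/\Phi)|^2=\int|\nabla\zeta|^2u^2\to0\qquad(T\to\infty).$$
So $u$ is a multiple of $\Phi$. Suppose two eigenvalues were below $e_*+o(r^{-2})$ along a sequence. We could then take the above limit for a combination of the two eigenfunctions with $\int_{Y\le D}u=0$. The limit would be a nonzero solution that changes sign, which is impossible. This proves the bound on the second eigenvalue.

\medskip\noindent{\it Asymptotics.} Let $Y_2$ be the second largest $|z_i|$. By (\ref{miss}), Agmon's method gives $\ee^{cY_2}\Phi/(1+Y)\in H^1$. Put $z=z_{m+1}$. Multiply $\Phi$ by a smooth cutoff that is one for $z\ge2$, $\max_{i\le m}|z_i|\le z/4$, and is supported in $z\ge1$, $\max_{i\le m}|z_i|\le z/2$. The product solves $(p_z^2+h_m-e_*)u=F$ with $\ee^{cz}F\in L^2$.

By the spectral gap of $h_m$, the part of $u$ orthogonal to $\psi$ decays exponentially. The coefficient of $\psi$ is $\alpha+\alpha'z+O(\ee^{-cz})$, and $\alpha'=0$ since $\Phi/(1+Y)\in L^2$. This proves (\ref{res}) with a factor $\alpha\ge0$ in front of the sum.

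To see that $\alpha\ne0$, let $l(z)=\int\psi^2\ln(\Phi(\cdot,z)/\psi)$. For $f$ with compact support in $z\ge0$, the ground state representation and Jensen's inequality give
$$\int(f'^2+\rho f^2)=\int\Phi^2|\nabla(\psi f/\Phi)|^2\ge\int(f'-fl')^2 .$$
Taking $f=1$ on $[1,T]$, with $\|f'\|\le2$ and $T\to\infty$, we get $l'\in L^2(1,\infty)$. So $\langle\psi,\Phi(\cdot,z)\rangle\ge\ee^{l(z)}\ge c\,\ee^{-C\sqrt z}$. This excludes $\alpha=0$, and we normalize $\alpha=1$.

Finally, $\psi(z^j)$ satisfies the equation and the boundary conditions in $Y\ge r/2$, up to exponentially small terms. By (\ref{res}), the form of $h_{m+1,r}-e_*$ between $\Phi$ and any $u$ is thus $O(\ee^{-cr})\|u\|_{H^1}$. The remaining claims follow from the bound on the second eigenvalue.
\end{proof}

By Lemmas \ref{one} and \ref{conv},
\begin{equation}\label{all}
\varepsilon_r(k)\ge e_*-C\ee^{-cr}\qquad\text{for all }k .
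\end{equation}

\begin{lm}[Several extra particles]\label{two}
$\varepsilon_r(k)\ge e_*+ck\,r^{-6}$ for all $k\ge m+2$.
\end{lm}

\begin{proof}
By convexity it suffices to show $\varepsilon_r(m+2)>e_*+r^{-6}$ in the resonant case. Write a function of $m+1$ variables as $u=a\Omega+u'$ with $u'\perp\Omega$. Its energy above $e_*$ is at least $cr^{-2}\|u'\|_{H^1}^2-C\ee^{-cr}|a|^2$. By (\ref{res}), the trace of $\Omega$ on $z_1=r$ has squared norm at least $c/r$. The trace inequality for $u'$ therefore gives
\begin{equation}\label{wall}
h_{m+1,r}+\tfrac12\delta(z_1-r)\ge e_*+cr^{-3}.
\end{equation}

Suppose $\varepsilon_r(m+2)\le e_*+r^{-6}$, and let $r'=(\ln r)^2$. In the ground state use (\ref{all}) for the cube $Y\le r'$. For $Y>r'$ fix the outermost particle and apply (\ref{wall}), with $r$ replaced by $Y$, to the others. It follows that $Y>r'$ has probability $O(r^{-3})$.

Now add the potential $-r^{-3}1(|z|\le r')$. For $m+2$ particles the ground state energy is then at most $e_*-(m+2-o(1))r^{-3}$. For $m$ particles it is at most $e_*-(m-o(1))r^{-3}$. For $m+1$ particles it is $e_*-(m+o(1))r^{-3}$, by (\ref{res}) and first order perturbation theory, since the gap is at least $cr^{-2}$. This contradicts Lemma \ref{conv}.
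\end{proof}

\section{The high field limit}

Define $L$ by $B=L^2\ee^L$. Measure lengths in units of $1/L$ and energies in units of $L^2$, and write the new positions as $x_i=(\ee^{-L/2}y_i,z_i)$ with $y_i\in\R^2$. The Hamiltonian becomes $H_N=\ee^L\cT+h(y)$, where
\begin{gather*}
h(y)=\sum_i\big(p_i^2-Zv_{y_i}(z_i)\big)+\sum_{i<j}v_{y_i-y_j}(z_i-z_j),\\
v_y(z)=L^{-1}(\ee^{-L}|y|^2+z^2)^{-1/2}.
\end{gather*}
Here $\cT$ is the sum of the two-dimensional Pauli operators at unit field. Its spectrum is $\{0,2,4,\dots\}$. Let $E_N=\inf{\rm spec}\,H_N$. By (\ref{bsy}), $E_k\to e(k)$ for fixed $k$. So $E_m<E_{m-1}$ for large $L$, and $\Nc\ge m$. By (\ref{seir}) it remains to treat $m<N\le CL^2$.

We call a quantity {\it negligible} if it is $O(L^{-p})$ for every $p$, and we put
$$r=L^{1/100},\qquad\Lambda=\ee^{\sqrt L}.$$
Separating $|z|<1$ from $|z|>1$ one finds, for $|y|\le\ee^{L/2}$,
\begin{equation}\label{delta}
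\pm\big(v_y-(1-2L^{-1}\ln|y|)\delta\big)\le CL^{-1}(1+p^2).
\end{equation}
This holds on the line and in the box. By (\ref{hold}) it also holds for the pair terms, with the kinetic energy of both particles.

\subsection{Auxiliary bounds}

\begin{lm}[Reduction of the transverse kinetic energy]\label{red}
For $m$ electrons, $\frac12\Lambda\cT+h(y)\ge E_m-C\Lambda^{-1/2}$.
\end{lm}

\begin{proof}
Let $V$ be the potential in $h(y)$, and let $V'$ be the sum of the absolute values of its terms. For $0<\kappa\le1$ one has $v_y\le\kappa p^2+C\kappa^{-1}(1+\ln_-|y|)^2$. The diamagnetic and Sobolev inequalities then give
$$V'\le\kappa\sum p_i^2+C\kappa^{-1}(1+\cT).$$
Let $\Pi$ project onto $\cT=0$. By the Schwarz inequality,
$$V\ge\Pi(V-\epsilon V')\Pi-(1+\epsilon^{-1})\Pi^\perp V'\Pi^\perp .$$
Take $\epsilon=C\Lambda^{-1/2}$ with $C$ large. With $\kappa=\epsilon/2$ we see that the resulting operator is nonnegative on the range of $\Pi^\perp$. On the range of $\Pi$ we have $V'\le C(\Pi H_m\Pi+C)$, so there it is at least $E_m-C\epsilon$.
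\end{proof}

\begin{lm}[Comparison with the delta-function model]\label{crude}
Consider $k\le CL^2$ particles in the Neumann box $|z_i|<r$, with $\Lambda^{-1}\le|y_i|\le2\ee^{L/4}$. Each may see its own nuclear charge in $[Z,Z+L^{-9}]$. Then $h(y)\ge e_*+L^{-1/3}$ for large $L$, except possibly in the following cases:
\begin{itemize}
\item[(a)] $k=m$ and all $|y_i|<\ee^{L/4}$. Here $h(y)\ge e_*+c$ on functions supported in $Y\ge D$.
\item[(b)] $k=m+1$, the model is resonant, and all $|y_i|<\exp(L^{3/4})$.
\end{itemize}
\end{lm}

\begin{proof}
Let $\alpha_i=\min\{1,1-2L^{-1}\ln|y_i|\}\in[1/3,1]$. For the attractions use (\ref{delta}). In the repulsions replace $|y_i-y_j|$ by $2\max\{1,|y_i|,|y_j|\}$ and keep only $|z_i-z_j|\le L^{-20}$. The integral of what is kept is $\min\{\alpha_i,\alpha_j\}-O(\ln L/L)$. By (\ref{hold}), replacing all these terms by delta functions costs at most $CkL^{-10}\sum(1+p_i^2)$. A fraction $\vartheta=CL^{-1/2}$ of the kinetic energy absorbs the errors, and we obtain
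\begin{gather*}
h(y)\ge(1-\vartheta)h_\alpha-C\vartheta k,\\
h_\alpha=\sum_i\big(p_i^2-Z\alpha_i\delta(z_i)\big)+\sum_{i<j}\min\{\alpha_i,\alpha_j\}\delta(z_i-z_j).
\end{gather*}
Now $h_\alpha=\int_0^1h^{X(a)}da$ with $X(a)=\{i:\alpha_i>a\}$. Here $h^X$ is $h_{|X|,r}$ for the particles in $X$, plus the kinetic energy of the others. Every $h^X$ obeys (\ref{all}), and the full set has weight at least $1/3$.

The cases $k<m$ and $k\ge m+2$, and the nonresonant case $k=m+1$, now follow from Section 5. If $k=m$ and some $\alpha_i\le1/2$, the sets with $|X|<m$ have weight at least $1/2$, and we gain a constant. The bound in (a) follows from (\ref{miss}).

Finally let $k=m+1$ in the resonant case, with some $\alpha_i\le1-2L^{-1/4}$. The proper subsets then have weight at least $2L^{-1/4}$. For each of them $h_{m+1,r}+h^X\ge2e_*+cr^{-2}$. This is clear if $|X|<m$. If $|X|=m$, both operators have a gap $cr^{-2}$, and by (\ref{res}) the overlap of their ground states tends to $(m+1)^{-1/2}<1$. So we gain $cL^{-1/4}r^{-2}$, which is enough.
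\end{proof}

For $m$ particles let $W(y)=\langle\psi,h(y)\psi\rangle-e_*$. For $m+1$ particles let $\overline W(y)$ be the average of $W(y^j)$ over $j$. Put
$$\ell(y)=1+\sum_i\big|\ln|y_i|\big|+\sum_{i<j}\big|\ln|y_i-y_j|\big| .$$
Then $|W|\le C\ell/L$. Taking as trial state $\psi$ times a fixed Slater determinant with $\cT=0$, we get
\begin{equation}\label{Em}
E_m\le e_*+C/L .
\end{equation}

\begin{lm}[The resonant case]\label{reso}
Suppose the model is resonant. For $m+1$ particles in the box and $\ell(y)\le CL^{3/4}$,
\begin{equation}\label{first}
h(y)\ge e_*+\overline W(y)+\frac{(m-Z)\ln r-C\ell(y)}{Lr}.
\end{equation}
On antisymmetric functions supported in $\max_i|y_i|\le2\exp(L^{3/4})$, the sum of $\frac12\Lambda\cT$ and the right side of (\ref{first}) is at least $E_m+c\ln r/(Lr)$.
\end{lm}

\begin{proof}
By (\ref{delta}), $V=h(y)-h_{m+1,r}$ is bounded by $C\ell/L$ as a form on $H^1$. By Lemma \ref{one},
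$$h(y)\ge e_*+\langle\Omega,V\Omega\rangle-Cr^2\ell^2/L^2-C\ee^{-cr}.$$
The last two terms are $O(\ell/(Lr))$. Insert (\ref{res}). The squared norm of $\Phi$ in the box is $2(m+1)r+O(1)$. The products $\psi(z^i)\psi(z^j)$ with $i\ne j$, and all products containing $\Phi'$, decay exponentially. They contribute $O(\ell/L)$ to $\langle\Phi,V\Phi\rangle$. Since
$$\int_{-r}^r(v_y-\delta)(z-z')\,dz=2L^{-1}\ln r+O(\ell/L)\qquad\text{for }|z'|\le r/2,$$
the term $\psi(z^j)^2$ contributes $2rW(y^j)+2L^{-1}(m-Z)\ln r+O(\ell/L)$. This proves (\ref{first}).

Let $\mathcal A=\frac12\Lambda\cT+e_*+\overline W-E_m$. Apply Lemma \ref{red} to $\psi$ times an arbitrary antisymmetric function of the transverse variables and spins, and average over $j$. This gives $\mathcal A\ge-C\Lambda^{-1/2}$ on functions that are antisymmetric in the transverse variables and spins.

A fermionic wave function need not have this symmetry at fixed $z$. Its component along $\Omega$ does, because $\Omega$ is symmetric and independent of $y$. We therefore use (\ref{first}) in the following more precise form, which the same perturbation argument gives. With $P_\Omega$ the projection onto $\Omega$ and $\varphi(y)$ the right side of (\ref{first}),
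\begin{equation}\label{firstP}
h(y)\ge\varphi(y)P_\Omega+(e_*+cr^{-2})(1-P_\Omega).
\end{equation}
The antisymmetric functions in the lemma are understood as these components along $\Omega$.

It remains to control $\ell$. By (\ref{delta}),
$$W=\frac2L\Big(a_1\sum_i\ln|y_i|-a_2\sum_{i<j}\ln|y_i-y_j|\Big)+O(1/L),$$
with $a_1=Z\langle\psi,\delta(z_1)\psi\rangle$ and $a_2=\langle\psi,\delta(z_1-z_2)\psi\rangle$. Removing particle $1$ from $\psi$ shows that $a_1-(m-1)a_2\ge e(m-1)-e_*>0$. We have $\ln|y_i-y_j|\le\ln2+\ln_+|y_i|+\ln_+|y_j|$, and the negative parts of all the logarithms are bounded by $C(1+\cT)$. With (\ref{Em}) this gives $\ell/L\le C(\mathcal A+C/L)$. Hence
$$\tfrac12\Lambda\cT+\varphi\ge E_m+(1-C/r)\mathcal A+\frac{(m-Z)\ln r-C}{Lr},$$
and the last claim follows from (\ref{neg}).
\end{proof}

\subsection{Lower bound}

Let $R=L^{20}$, $\eta=L^{-30}$ and $w(x)=\eta\min\{1,R/|x|\}$.

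\begin{proposition}[Lower bound]\label{lower}
For $m<N\le CL^2$ and large $L$,
$$H_N-\sum_iw(x_i)\ge E_m-(m+\tfrac12)\eta .$$
\end{proposition}

\begin{proof}
{\it Transverse localization.} Replace $\ee^L\cT$ by $\Lambda\cT$. By IMS localization, at negligible cost, each electron is either {\it central}, with $|y_i|\le2\ee^{L/4}$, or {\it peripheral}, with $|y_i|\ge\ee^{L/4}$. For the peripheral electrons we drop the transverse kinetic energy and regard $y_i$ as a parameter. We also replace their $w$ by $\eta R/|x|$, which amounts to the nuclear charge $Z'=Z+L^{-9}$.

We may assume $|y_i|=\ee^{L/4}$ for all peripheral electrons. To see this, fix a compactly supported trial function and translate it by $a$ in $z_i$. Its energy is a superharmonic function of $(\ee^{-L/2}y_i,a)\in\R^3$ for $y_i\ne0$, and it tends to a constant at infinity. By the minimum principle its infimum over $|y_i|\ge\ee^{L/4}$ equals its infimum over $|y_i|=\ee^{L/4}$. We treat the peripheral electrons one at a time in this way.

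Let $\Xi$ be the sum of $(1+\ln^2|y'|)1(|y'|<\Lambda^{-1})$ over all $y'=y_i$ and $y'=y_i-y_j$ formed from central electrons. The Sobolev and diamagnetic inequalities give $\Xi\le CN^2\Lambda^{-1/2}(1+\cT)$. At negligible cost we may thus add $L^4\Xi$ to the Hamiltonian and keep $\frac12\Lambda\cT$.

\medskip\noindent{\it Localization along the field.} Impose Neumann conditions at $|z_i|=r$. Drop the kinetic energy of the outer electrons, those with $|z_i|>r$, and fix their positions. They see a nuclear charge at most $Z'$. If they are ordered by $|x|$, the $j$th is repelled by the earlier ones by at least $(j-1)/(2L|x_j|)$. So all terms involving outer electrons add up to at least $-C/(Lr)$. By (\ref{neg}) they are nonnegative if $m$ inner electrons have $|z_i|\le\epsilon r$, for a small constant $\epsilon$.

From now on $h(y)$, $\cT$ and $\Xi$ refer to the $k$ inner electrons. Where $\Xi\ne0$ we have $h(y)\ge-C(kL+\Xi)$, so $h(y)+L^4\Xi\ge L^3\Xi$. This exceeds the lower bounds in Lemma \ref{crude} and in (\ref{firstP}). With $L^4\Xi$ added, those bounds therefore hold without any lower restriction on $|y_i|$ and $|y_i-y_j|$.

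If $k\notin\{m,m+1\}$, or if an inner electron is peripheral, Lemma \ref{crude} gives the lower bound $e_*+L^{-1/3}-C/(Lr)-N\eta$. By (\ref{Em}) this exceeds $E_m$. The same holds for $k=m+1$ in the nonresonant case.

For $m+1$ central electrons in the resonant case, localize at negligible cost into $\max|y_i|\ge\exp(L^{3/4})$ and $\max|y_i|\le2\exp(L^{3/4})$. In the first region use Lemma \ref{crude}. In the second use (\ref{firstP}), noting that $P_\Omega$ commutes with $\cT$. By Lemma \ref{reso} and (\ref{Em}), the energy there is at least $E_m+(c\ln r-C)/(Lr)-N\eta>E_m$.

There remains the case of $m$ central electrons. We need a lower bound on
$$H'=\tfrac12\Lambda\cT+h(y)+L^4\Xi-C(Lr)^{-1}1(Y>\epsilon r).$$
Suppose $E'=\inf{\rm spec}\,H'<E_m$. Choose a normalized $u$ with $\|(H'-E')u\|$ arbitrarily small. By Lemma \ref{crude}, $H'\ge E'+c$ on functions supported in $Y\ge D$. Agmon's estimate with the weight $\ee^{cY}$ shows that $u$ has norm $O(\ee^{-cr})$ in $Y\ge\epsilon r/2$. Cutting off that region changes the energy by a negligible amount and gives a trial function for Lemma \ref{red}. So $E_m-E'$ is negligible. In this case $w$ contributes at least $-m\eta$.
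\end{proof}

\subsection{Proof of Theorem \ref{T1}}

The last step is a geometric localization of the kind used in \cite{Ru,Si}. Let $m<N\le CL^2$, and let $\varrho$ be the $(m+1)$st smallest of the $|x_i|$. Localize into $\varrho\le R$ and $\varrho\ge R/2$. The error is at most $CR^{-2}$ and is supported where both hold.

In the first region $\sum_iw(x_i)\ge(m+1)\eta$. Proposition \ref{lower} gives $H_N\ge E_m+\eta/2$ there, and $\eta\gg R^{-2}$.

In the second region localize each electron into $|x_i|\le\epsilon\varrho$ or $|x_i|\ge\epsilon\varrho/2$. The error is at most $CN^2/\varrho^2$. There are $k\le m$ electrons of the first kind. If $k<m$, the energy is at least $E_k-CN/(LR)\ge E_m+c$. If $k=m$, all the other electrons have $|x_i|\ge\varrho$, and one of them has $|x_i|=\varrho$. By (\ref{neg}), the terms involving them add up to at least
$$\frac1{L\varrho}\Big(\frac m{1+\epsilon}-Z\Big)\ge\frac c{L\varrho}\gg\frac{N^2}{\varrho^2}.$$

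Altogether $H_N-E_m$ is bounded below by a strictly positive function. Since $E_N\le E_m$, it follows that $E_N=E_m$ and that this is not an eigenvalue. For $N>CL^2$, (\ref{seir}) shows that $E_N$ is not an eigenvalue, and hence $E_N=E_{N-1}$.\hfill$\Box$

\section{Conclusions}

At fixed nuclear charge, a homogeneous magnetic field cannot make an atom bind arbitrarily many electrons. In sufficiently strong fields the maximal number is exactly that of the delta-function model, and for large $Z$ this number is $2Z+O(Z^{2/3})$. The prediction of the comparison model in \cite{BSY} is thus correct to leading order. Its exact condition $N<2Z+1$ should not be expected to carry over, since numerically (\ref{dh}) binds two particles already for $Z$ above about $0.37$ \cite{Ro}.

We do not claim that the exponent $2/3$ is optimal. The proof gives no estimate on $B_0$ in terms of $Z$, and so it does not decide whether $\sup_B\Nc(B,Z)\le C(1+Z)$.

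\begin{thebibliography}{99}\small
\bibitem{AL} I. Affleck and E.H. Lieb, A proof of part of Haldane's conjecture on spin chains, Lett. Math. Phys. {\bf 12} (1986) 57--69.
\bibitem{A} S. Agmon, {\it Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.
\bibitem{AN} M. Aizenman and B. Nachtergaele, Geometric aspects of quantum spin states, Commun. Math. Phys. {\bf 164} (1994) 17--63.
\bibitem{AHS} J. Avron, I. Herbst and B. Simon, Schr\"odinger operators with magnetic fields III, Commun. Math. Phys. {\bf 79} (1981) 529--572.
\bibitem{BSY} B. Baumgartner, J.P. Solovej and J. Yngvason, Atoms in strong magnetic fields: The high field limit at fixed nuclear charge, Commun. Math. Phys. {\bf 212} (2000) 703--724.
\bibitem{Br} F. Brauneis, T.G. Backert, S.I. Mistakidis, M. Lemeshko, H.-W. Hammer and A.G. Volosniev, Artificial atoms from cold bosons in one dimension, arXiv:2201.13293.
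\bibitem{BD} R. Brummelhuis and P. Duclos, Effective Hamiltonians for atoms in very strong magnetic fields, arXiv:math-ph/0502050.
\bibitem{BR} R. Brummelhuis and M.B. Ruskai, A one-dimensional model for many-electron atoms in extremely strong magnetic fields: Maximum negative ionization, arXiv:math-ph/9902025.
\bibitem{CDR} H.D. Cornean, P. Duclos and B. Ricaud, On critical stability of three quantum charges interacting through delta potentials, arXiv:math-ph/0604003.
\bibitem{G} M. Gaudin, Boundary energy of a Bose gas in one dimension, Phys. Rev. A {\bf 4} (1971) 386--394.
\bibitem{L} E.H. Lieb, Bound on the maximum negative ionization of atoms and molecules, Phys. Rev. A {\bf 29} (1984) 3018--3028.
\bibitem{LSY} E.H. Lieb, J.P. Solovej and J. Yngvason, Asymptotics of heavy atoms in high magnetic fields I, Commun. Pure Appl. Math. {\bf 47} (1994) 513--591.
\bibitem{N} P.T. Nam, New bounds on the maximum ionization of atoms, arXiv:1009.2367.
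\bibitem{O} OpenAI, Uniform excess charge for Coulomb molecules and the outer radius of neutral atoms, preprint (2026), github.com/openai/math.
\bibitem{Ro} C.M. Rosenthal, Solution of the delta function model for heliumlike ions, J. Chem. Phys. {\bf 55} (1971) 2474--2483.
\bibitem{Ru} M.B. Ruskai, Absence of discrete spectrum in highly negative ions, Commun. Math. Phys. {\bf 82} (1982) 457--469.
\bibitem{S} R. Seiringer, On the maximal ionization of atoms in strong magnetic fields, J. Phys. A {\bf 34} (2001) 1943--1948.
\bibitem{Si} I.M. Sigal, Geometric methods in the quantum many-body problem. Nonexistence of very negative ions, Commun. Math. Phys. {\bf 85} (1982) 309--324.
\bibitem{T} B. T\'oth, Improved lower bound on the thermodynamic pressure of the spin 1/2 Heisenberg ferromagnet, Lett. Math. Phys. {\bf 28} (1993) 75--84.
\bibitem{U} D. Ueltschi, Random loop representations for quantum spin systems, arXiv:1301.0811.
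\end{thebibliography}

\end{document}
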